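# The rational homotopy of stable $G$-smoothings for every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$ we compute the rational homotopy groups of $BTOP_G$ and the map induced on them by $BO_G\to BTOP_G$. We deduce the groups $[Z,TOP/O]^G$ modulo torsion for all finite $G$-complexes $Z$, in particular for all representation spheres. This last computation was known for groups of prime order.

## 1. Introduction

Let $G$ be a finite group. For an orthogonal representation $V$, let $TOP_G(V)\supset O_G(V)$ be the groups of equivariant homeomorphisms and equivariant linear isometries of $V$. Let $TOP_G$ and $O_G$ be their homotopy colimits over multiples of the regular representation.

As in [Wan], $BO$ and $BTOP$ denote the $G$-spaces with connected fixed sets $BO_H$ and $BTOP_H$. The $G$-space $TOP/O$ is the homotopy fibre of $BO\to BTOP$, so its $H$-fixed set is $TOP_H/O_H$. It governs stable $G$-smoothings [La]. (Disconnected classifying spaces would add components to the fibre, coming from nonlinear similarities. These do not affect based maps from complexes with connected fixed sets.)

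### Previous results

Wang [Wan] computed $[S^V,TOP/O]^{C_p}\otimes\mathbb Q$ for $p$ prime. It is zero for $p=2$. For $p$ odd, let $t$ be the order of $2$ modulo $p$. The dimension is $1$ if $\dim V^{C_p}\equiv3\pmod 4$. It is $(p-1)/2t$ if $\dim V^{C_p}\in\{1,2\}$ and $t$ is odd. Otherwise it is zero. The proof uses work of Ewing [Ew], Cappell–Weinberger [CW] and Madsen–Rothenberg [MR].

Three other results are close to ours.

- For groups of odd order, Madsen and Rothenberg [MR] describe the homotopy of equivariant automorphism groups by $L$-groups. Their stability theorem fails for groups of even order.
- Rosenberg and Weinberger [RW] show, under gap and connectivity hypotheses, that a $G$-manifold is determined up to finite ambiguity by its isovariant homotopy type and the signature classes of its fixed sets.
- Cappell and Shaneson [CS] treat the degree zero analogue of our problem, the rational topological classification of representations.

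### New results

Let $\mathcal F_m(G)$ be the space of conjugation-invariant complex functions $F$ on the pairs
$$(H,h),\qquad H\le G,\quad h\in N_GH/H\ \text{ of odd order},$$
such that $F(H,h^{-1})=(-1)^mF(H,h)$.

**Theorem A.** *For every finite group $G$, the group $\pi_iBTOP_G$ is torsion when $i$ is odd. For $m\ge1$, local signatures give an isomorphism*
$$\lambda:\pi_{2m}BTOP_G\otimes\mathbb C\xrightarrow{\ \cong\ }\mathcal F_m(G),$$
*natural for restriction to subgroups and for group isomorphisms.*

For odd order we do not claim the ranks in Theorem A as new.

Let $\chi$ be a Dirichlet character with primitive character $\chi^*$. Call $\chi$ an *$m$-character* if $\chi(-1)=(-1)^m$. An $m$-character is *invisible* if

- its conductor is even, or
- $m=1$ and $\chi^*(2)=1$.

Otherwise it is *visible*.

For a finite group $K$, let $\bar{\mathcal F}_m(K)$ be the space of functions $F$ on the odd-order elements of $\operatorname{Hom}(K,S^1)$ such that $F(\bar\alpha)=(-1)^mF(\alpha)$. Define representations $\Pi_i(K)$ of $\operatorname{Aut}K$ as follows, with $\Pi_0(K)=0$.

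- If $K$ is not cyclic, $\Pi_{2m}(K)=0$ and $\Pi_{2m-1}(K)=\bar{\mathcal F}_m(K)$.
- If $K$ is cyclic of order $n$, then $\operatorname{Aut}K=(\mathbb Z/n)^\times$. The space $\Pi_{2m}(K)$ is the sum of the invisible $m$-characters modulo $n$. The space $\Pi_{2m-1}(K)$ is $\bar{\mathcal F}_m(K)$ with one copy of each visible $m$-character modulo $n$ removed.

**Theorem B.** *For every finite group $G$ and every finite based $G$-CW complex $Z$,*
$$[Z,TOP/O]^G\otimes\mathbb C\cong\bigoplus_{(K)}\bigoplus_{i\ge 1}\operatorname{Hom}_{N_GK}\big(\tilde H_i(Z^K;\mathbb C),\Pi_i(K)\big),$$
*where $(K)$ runs over the conjugacy classes of subgroups. In particular,*
$$[S^V,TOP/O]^G\otimes\mathbb C\cong\bigoplus_{(K)}\big(\det V^K\otimes\Pi_{\dim V^K}(K)\big)^{N_GK}.$$

For $G=C_p$ this is Wang's theorem. Here are some ranks of $\pi_*(TOP_G/O_G)$, with $i\ge1$.

| degree | $1$ | $2$ | $4i-1$ | $4i$ | $4i+1$ | $4i+2$ |
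|---|---|---|---|---|---|---|
| $C_4$ | 0 | 1 | 0 | 0 | 0 | 1 |
| $C_8$ | 0 | 3 | 0 | 1 | 0 | 3 |
| $C_9$ | 1 | 0 | 3 | 0 | 1 | 0 |
| $C_2\times C_2$ | 0 | 0 | 1 | 0 | 0 | 0 |
| $S_3$ | 0 | 0 | 2 | 0 | 0 | 0 |

**Corollary C.**

1. *All homotopy groups of $TOP_G/O_G$ are torsion if and only if $|G|\le2$.*
2. *The map $\pi_iBO_G\to\pi_iBTOP_G$ is rationally injective for all $i\ge3$ if and only if all characters of $G$ take values in $\mathbb Q(e^{2\pi \sqrt{-1}/q})$, where $q$ is the odd part of $|G|$.*

Wang also proves that rational Chern classes are invariants of the topological $C_4$-bundle defined by multiplication by $\sqrt{-1}$. The first row of the table shows that this fails, in every degree congruent to $2$ modulo $4$, if one stabilises by all representations.

We compute one orbit type at a time by controlled surgery. Before stabilisation, each conjugacy class of the Weyl group contributes a local signature. Stabilisation multiplies it by factors $(\zeta+1)/(\zeta-1)$, and the eigenvalue $\zeta=-1$ kills the classes of even order.

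Throughout, $k=j+1\ge1$, and we write $k=2m$ when $k$ is even.

## 2. Quoted results

Let $\Gamma$ be a finite group. Let $\mathcal R_m(\Gamma)$ be the space of class functions with $f(g^{-1})=(-1)^mf(g)$. For $C$ cyclic, let $\bar{\mathcal R}_m(C)\subset\mathcal R_m(C)$ consist of the functions supported on generators.

**(Q1)** The homotopy groups of the nonequivariant $TOP/O$ are finite [KS].

**(Q2)** The $\Gamma$-signature gives $L^s_{2m}(\mathbb Z\Gamma)\otimes\mathbb C\cong\mathcal R_m(\Gamma)$, and the odd $L$-groups are torsion. Changes of decoration, and the change from $\mathbb Z\Gamma$ to $\mathbb R\Gamma$, are rational isomorphisms. See [Wal, §13A]. We also use Wall realisation [Wal, Theorem 5.8].

**(Q3) Controlled algebra** [HP1, HP2, Ra1]. For a finite $\Gamma$-complex $Z$, let $\mathcal C_{O(Z),\Gamma}(R)$ be the category of equivariant $R$-modules bounded over the open cone on $Z$. Its nonconnective $K$-groups and its $L^{-\infty}$-groups are the equivariant homology groups $H^\Gamma_*(cZ,Z)$, where $cZ$ is the cone. The coefficients at $\Gamma/H$ are $K_*(RH)$ and $L^{-\infty}_*(RH)$ respectively. Product with the symmetric signature of $\mathbb R^d$ identifies $L^{-\infty}_{q-d}(R\Gamma)$ with $L^{-\infty}_q(\mathcal C_{\mathbb R^d,\Gamma}(R))$. Also $K_q(\mathbb ZH)=0$ for $q\le-2$ [Ca].

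**(Q4) Controlled surgery** [FP, HP1, Pe]. Let $\Gamma$ act simplicially, preserving orientation, on a PL sphere $\Sigma$ of dimension $n\ge6$. Let $A$ be a nonempty invariant subpolyhedron of codimension at least $3$, with $\Gamma$ acting freely on $X=\Sigma-A$. Then $X$ is simply connected, and locally so at $A$. Put $\mathcal C=\mathcal C_{O(A),\Gamma}(\mathbb Z)$.

Equivariant $h$-cobordisms on $X\times D^j$, relative to the boundary and controlled at $A$, are classified by a quotient of $K_1(\mathcal C)$. The controlled structure groups $\mathcal S_k$ of $X\times D^k$ relative to the boundary lie in exact sequences
$$\mathcal N_{k+1}\xrightarrow{\theta}L^h_{n+k+1}(\mathcal C)\to\mathcal S_k\to\mathcal N_k\xrightarrow{\theta}L^h_{n+k}(\mathcal C),\qquad \mathcal N_k=[(X/\Gamma)_+\wedge S^k,F/TOP].$$
For $\Gamma=1$, Poincaré duality identifies $\theta$ rationally with the boundary map $H_{n+k}(\Sigma,A;\mathbb L)\to\tilde H_{n+k-1}(A;\mathbb L)$; see also [Ra2, Appendix C]. We use continuous control. A radial reparametrisation turns any given continuously controlled map or homotopy into a bounded one.

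**(Q5) Mackey functors** [GM, Appendix A]. For a rational Mackey functor $M$, let $\Phi^KM\subset M(K)$ be the common kernel of the restrictions to proper subgroups. The functor $\Phi^K$ is exact. As a coefficient system, $M$ is injective and is isomorphic to
$$S\mapsto\prod_{(K)}\operatorname{Hom}_{N_GK}(\mathbb Q[S^K],\Phi^KM).$$

**(Q6) Chern character** [Lü]. For a based $\Gamma$-complex $Z$,
$$\tilde H^\Gamma_q(Z;\mathbb L_{\mathbb Z})\otimes\mathbb C\cong\bigoplus_{(C)\text{ cyclic}}\ \bigoplus_{i+2l=q}\tilde H_i(Z^C;\mathbb C)\otimes_{N_\Gamma C}\bar{\mathcal R}_l(C).$$
The summand $C=1$ is included by induction from the trivial group.

## 3. Local signatures

Topological equivariant signature classes are known from [CSW, RW]. We construct the numerical version that we need.

Let $C=\langle h\rangle\ne1$ be finite cyclic. In this section $C$-manifolds are oriented and locally linear, and $C$ preserves orientation. For $\zeta\neq1$, write $\mathbb C_\zeta$ for $\mathbb C$ with $h$ acting by $\zeta$.

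**Proposition 3.1.** *To each $C$-manifold $M$ without boundary and each map $u:M^C\to\mathbb R^d$ with compact zero set, one can assign $s_h(M,u)\in\mathbb C$ with the following properties.*

1. *It depends only on the germ of $(M,u)$ along $u^{-1}(0)$, up to oriented equivariant homeomorphism. It is additive for disjoint unions.*
2. *It is invariant under bordisms with compact zero set.*
3. *If $M$ is closed and $d=0$, it equals $\operatorname{Sign}(h,M)$.*
4. *$s_h(M\times\mathbb R,u\times\mathrm{id})=s_h(M,u)$ and $s_h(M\times\mathbb C_\zeta,u)=\frac{\zeta+1}{\zeta-1}s_h(M,u)$.*
5. *If $\dim M-d=2l$, then $s_{h^{-1}}=(-1)^ls_h$.*
6. *Let $E$ be a complex vector bundle over the torus $\mathbb T^{2m}$, with Chern roots $x_i$, on which $h$ acts by a scalar $\zeta\ne\pm1$. Then, with $d=0$,*
$$s_h(E)=\Big\langle\prod_i\frac{\zeta e^{2x_i}+1}{\zeta e^{2x_i}-1},[\mathbb T^{2m}]\Big\rangle .$$

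*Proof.* For a representation $V$ put $\mathcal L_q(V)=L_q^{-\infty}(\mathcal C_{V,C}(\mathbb R))\otimes\mathbb Q$. Tensor product makes this a module over $RO(C)\otimes\mathbb Q$.

Let $e$ be the idempotent whose character is $1$ on generators and $0$ elsewhere. It restricts to zero on proper subgroups, so it kills the contribution of each cell of $S(V)$ outside $S(V^C)$. If $V^C=\mathbb R^d$, then (Q3) gives
$$e\mathcal L_q(V)\cong e\mathcal L_q(\mathbb R^d)\cong e\big(L_{q-d}(\mathbb RC)\otimes\mathbb Q\big).$$
Multiplication by $e$, followed by the signature character at $h$, defines $t_h:\mathcal L_q(V)\to\mathbb C$. It is compatible with the inclusions $V\subset V\oplus W$ when $W^C=0$.

A proper $C$-map $f:M\to V$ has a bounded symmetric signature $\operatorname{sig}(M,f)\in\mathcal L_{\dim M}(V)$. We recall why no triangulation or freeness is required.

The equivariant ENR $M$ is a proper equivariant retract of a locally finite, finite-dimensional $C$-polyhedron. Triangulate the polyhedron so that its simplices have uniformly bounded images in $V$. The retraction defines a homotopy idempotent on its real chain complex. This splits over the idempotent completion [BS], giving a chain complex for $M$ that is unique up to bounded equivalence.

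Cap product with $[M]$ is a bounded equivalence after forgetting the action, by controlled Poincaré duality [Qu, FP]. Averaging the inverse and the homotopies makes it an equivariant equivalence. As $2$ is invertible, its symmetric homotopy class determines an $L$-class. The construction for pairs gives invariance under proper bordism. The Eilenberg–Zilber map gives multiplicativity.

Now suppose only that $f^{-1}(0)$ is compact. Choose a relatively compact invariant open neighbourhood $O$ of it. For small $r>0$, the map $f/(1-|f|/r)$ is proper on $O\cap\{|f|<r\}$. Define $\operatorname{sig}(M,f)$ using this map. Varying $r$ gives a proper bordism, and two choices of $O$ give the same set for small $r$. If $f$ is proper we may let $r$ run to $\infty$, so the two definitions agree. The same truncation applies to bordisms.

Given $u$, extend it to an invariant map $\tilde u:M\to\mathbb R^d$. Choose a $C$-map $g:M\to W$ with $W^C=0$ and $g^{-1}(0)=M^C$. For example, embed $M$ in a representation and project away from the fixed subspace. Set
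$$s_h(M,u)=t_h\operatorname{sig}\big(M,(\tilde u,g)\big).$$
Two extensions of $u$ are linearly homotopic. Two choices $g,g'$ are joined by $((1-t)g,tg')$ in $W\oplus W'$. These homotopies do not change the zero set, so $s_h$ is well defined.

Properties 1 and 2 follow from the construction, and 5 from (Q2). For 3, contract $g$ to zero. Multiplicativity gives 4, with the factor $s_h(\mathbb C_\zeta)$.

It remains to evaluate $s_h$ on $\mathbb C_\zeta$ and on $E$. In both cases the sphere bundle is odd-dimensional and $\langle\zeta\rangle$ acts freely on it. Since $\Omega_{\rm odd}(B\langle\zeta\rangle)\otimes\mathbb Q=0$, some multiple of it bounds a free $\langle\zeta\rangle$-manifold. Cap off that multiple of the disc bundle. Properties 1 and 3 and the smooth $G$-signature theorem [AS] give the stated values. ∎

Let $k$ be even, and let $U$ be a $C$-representation with $U$ and $U^C$ oriented. Regard the unit disc $D^j$ as a subset of $\mathbb T^j=\mathbb R^j/10\mathbb Z^j$. A *twist* is an orientation-preserving $C$-homeomorphism $\psi$ of $U\times\mathbb T^j$ that fixes $U^C\times\mathbb T^j$ pointwise. Its mapping torus $M_\psi$ has fixed set $U^C\times\mathbb T^k$. Put
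$$\delta_h(\psi)=s_h(M_\psi,\mathrm{pr}_{U^C}).$$

This is an isotopy invariant. It is additive under composition, by the usual bundle over a pair of pants. We may replace $\mathrm{pr}$ by $\mathrm{pr}-v$, so:

> **Locality.** For any $v\in U^C$, the number $\delta_h(\psi)$ depends only on the germ of $\psi$ along $\{v\}\times\mathbb T^j$.

A map $\alpha:(D^j,\partial D^j)\to (TOP_C(U\text{ rel }U^C),\mathrm{id})$ gives the twist $(x,y)\mapsto(\alpha(y)x,y)$. Thus $\delta_h$ defines a homomorphism on $\pi_jTOP_C(U\text{ rel }U^C)$.

For $h=1$, define $\delta_1:\pi_jTOP=\pi_{2m}BTOP\to\mathbb Q$ by evaluating the rational Pontryagin character on $[S^{2m}]$.

## 4. Self-maps that preserve a complement

The next result is a rational, parametrised substitute for the Browder–Straus comparison of isovariant and equivariant maps. See [Sch, KK] for that comparison in the semifree case.

Let $\Sigma,A,X$ be as in (Q4), and put $a=\dim A$. Let $\mathcal M$ be the space of $\Gamma$-maps $\Sigma\to\Sigma$ fixing $A$ pointwise. Let $\mathcal E\subset\mathcal M$ consist of those with $f(X)\subset X$.

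**Proposition 4.1.** *Suppose $0\le j\le n-2a-5$. If $j\ge1$, then $\pi_j(\mathcal E,\mathrm{id})$ is finite. If $j=0$, only finitely many components of $\mathcal E$ consist of maps of degree one.*

*Proof.* The statement holds for $\mathcal M$ by obstruction theory, with groups $H^s(\Sigma/\Gamma,A/\Gamma;\pi_{s+j}S^n)$ for $s\le n$. Only $s=n-j$ can give an infinite group. For $j>0$ that group is finite, because $H^{n-j}(\Sigma,A;\mathbb Q)=0$. For $j=0$ it is $\mathbb Z$ and is detected by the degree. It therefore suffices to show that $\pi_j\mathcal E\to\pi_j\mathcal M$ is finite-to-one.

*Step 1: a finite diagram.* Triangulate $\Sigma$ equivariantly so that $A$ is a full subcomplex. Let $\mathcal P$ be the poset of simplices not contained in $A$. The group $\Gamma$ acts freely on it. For $\tau\in\mathcal P$, let $\sigma=\tau\cap A$, a possibly empty face.

Let $\mathcal M(\tau)$ be the space of maps $\tau\to\Sigma$ that fix $\sigma$. Let $\mathcal E(\tau)$ be the subspace of maps carrying $\tau-\sigma$ into $X$. Then $\mathcal E$ and $\mathcal M$ are the equivariant inverse limits of these diagrams.

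Restriction from $\tau$ to $\partial\tau$ is a Serre fibration in both diagrams. To see this, apply the homotopy extension formula in a collar of $\partial\tau-\sigma$ in $\tau-\sigma$ whose lines have diameters tending to zero at $\sigma$. Hence the limits are homotopy limits.

*Step 2: the terms.* Let $\Sigma_\sigma$ be the open star of $\sigma$, with $\Sigma_\emptyset=\Sigma$. Put $X_\sigma=\Sigma_\sigma-A$. Write $\tau=\sigma*\beta$, and send $z\in\Sigma_\sigma$ to the map
$$(1-t)x+tb\longmapsto(1-t)x+tz\qquad(x\in\sigma,\ b\in\beta).$$
This defines maps of diagrams $\Sigma_\sigma\to\mathcal M(\tau)$ and $X_\sigma\to\mathcal E(\tau)$. We claim that they are weak equivalences. This is clear for $\sigma=\emptyset$. For $\sigma\ne\emptyset$ the first is a map between contractible spaces.

For the second, take a compact family in $\mathcal E(\tau)$. It carries some neighbourhood $O$ of $\mathring\sigma$ in $\tau$ into $\Sigma_\sigma$. With $\hat\sigma$ the barycentre, put
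$$r\big((1-t)x+tb\big)=(1-\mu(t))\big((1-t)x+t\hat\sigma\big)+\mu(t)b .$$
Here $\mu$ is continuous, $\mu(0)=0$, and $\mu(t)>0$ is so small for $t>0$ that $r(\tau-\sigma)\subset O$. The linear homotopy from the identity to $r$ fixes $\sigma$ and preserves $\tau-\sigma$. Precomposing with it shows that $\mathcal E(\tau)$ is weakly equivalent to the subspace of maps with $f(\tau-\sigma)\subset X_\sigma$.

Join coordinates give
$$X_\sigma=\mathring\sigma\times(0,1)\times\big(\operatorname{lk}(\sigma,\Sigma)-\operatorname{lk}(\sigma,A)\big).$$
Continuity at $\sigma$ imposes a convex condition on the first two coordinates of $f$, and no condition on the third. Since $\tau-\sigma$ is contractible, the claim follows.

*Step 3: a vanishing range.* Forget the action, and let $R=\operatorname{holim}_{\tau\in\mathcal P}C_*(\Sigma_\sigma,X_\sigma)$, a homotopy limit of chain complexes. We claim that
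$$H_q(R)=0\quad\text{for }q<n-2a-1.$$

Filter by the skeleta of $A$. By Alexander duality, the graded pieces are sums of diagrams indexed by the simplices $\rho$ of $A$. The diagram for $\rho$ has the value $\mathbb Z$ in degree $n-\dim\rho$ when $\sigma\subset\rho$, and is zero otherwise.

Its homotopy limit has $q$-th homology $H^{n-\dim\rho-q}(|\mathcal P|,|\mathcal P_\rho|)$, where $\mathcal P_\rho=\{\tau:\sigma\not\subset\rho\}$. Let $O_\rho$ be the union of the open stars of the vertices of $A$ outside $\rho$. By excision,
$$H^s(|\mathcal P|,|\mathcal P_\rho|)\cong H^s(X,X\cap O_\rho)\cong H^s(\Sigma-\rho,O_\rho).$$
The space $\Sigma-\rho$ is acyclic, and $O_\rho$ deformation retracts to a subcomplex of $A$. So these groups vanish for $s>a+1$, which proves the claim.

*Step 4: linearisation.* Replace each $X_\sigma$ and $\Sigma_\sigma$ by the part of augmentation one in the free simplicial abelian group that it generates. Call the resulting equivariant homotopy limits $\mathcal E_{\mathbb Z}$ and $\mathcal M_{\mathbb Z}$.

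Put $c=n-a$. Each $X_\sigma$ is $(c-2)$-connected and has finite type. By the rational Hurewicz theorem, the homotopy fibre of its linearisation map has finite homotopy groups through degree $2c-5$. The finite complex $|\mathcal P|/\Gamma$ has dimension at most $n$, and $n+j\le2c-5$. By obstruction theory, $\pi_j\mathcal E\to\pi_j\mathcal E_{\mathbb Z}$ is finite-to-one.

The fibres of $\pi_j\mathcal E_{\mathbb Z}\to\pi_j\mathcal M_{\mathbb Z}$ are orbits of $H_{j+1}(R^\Gamma)$. This group is finitely generated, and it is rationally zero by Step 3. So $\pi_j\mathcal E\to\pi_j\mathcal M_{\mathbb Z}$ is finite-to-one. It factors through $\pi_j\mathcal M$, which finishes the proof. ∎

## 5. One stratum

Choose a special unitary group $J$ containing $\Gamma$. It is a closed, simply connected, free $\Gamma$-manifold. Call a pair $(U,B)$ *$k$-admissible* if the following hold.

- $U$ is the sum of four copies of a real $\Gamma$-representation, and every cyclic subgroup is an isotropy group.
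- $B\subset U$ is a nonempty invariant finite union of linear subspaces, all containing a common plane in $U^\Gamma$.
- $\Gamma$ acts freely on $X=U-B$.
- With $n=\dim U$ and $a=\dim B$, we have $n-2a\ge k+2\dim J+10$.

Fixed subspaces of $U$ and their orthogonal complements have dimensions divisible by $4$. We give them their complex orientations. Put $\Sigma=U\cup\{\infty\}$ and $A=B\cup\{\infty\}$.

Let $T(U,B)$ be the group of $\Gamma$-homeomorphisms of $U$ fixing $B$ pointwise. A homeomorphism of $X\times D^j$ is *controlled* if its $X$-component extends continuously by the projection $A\times D^j\to A$. Let $\mathcal A_j$ be the group of controlled $\Gamma$-homeomorphisms of $X\times D^j$ fixing the boundary, modulo controlled concordance. There is an evident map $\pi_jT(U,B)\to\mathcal A_j$.

### 5.1. From concordance classes to families

Let $\epsilon(x)=\min(1,\operatorname{dist}(x,B))$. Extend a representative $\phi$ by the identity to $X\times\mathbb R^j$, and conjugate it by $(x,y)\mapsto(x,\epsilon(x)y)$. The result is supported in $\{|y|\le\epsilon(x)\}$. It therefore extends by the identity on $B\times\mathbb R^j$ to a homeomorphism $\phi^\epsilon$ of $U\times\mathbb R^j$.

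Let $t_y$ be translation by $y\in\mathbb R^j$, and set
$$(\mathbf d\phi)(y)=t_{-y}\,\phi^\epsilon\,t_y .$$
This tends to the identity in the compact-open topology as $y\to\infty$. So it is a based map $S^j\to T(U\oplus\mathbb R^j,B\times\mathbb R^j)$.

**Lemma 5.1.**

1. *The construction induces a homomorphism $\mathbf d:\mathcal A_j\to\pi_jT(U\oplus\mathbb R^k,B\times\mathbb R^k)$. Its composite with $\pi_jT(U,B)\to\mathcal A_j$ is stabilisation.*
2. *If $k$ is even and $1\neq h\in\Gamma$, then $\delta_h(\mathbf d\phi)=\delta_h(\phi^\epsilon)$.*
3. *For any $x_0\in X$, the image of $\mathbf d\phi$ in $\pi_jTOP$ is the microbundle derivative of $\phi$ along $\{x_0\}\times D^j$, in the Euclidean framing.*

*Proof.* (1) Extend a concordance on $X\times D^j\times[-1,1]$ to $X\times\mathbb R^j\times\mathbb R$, constantly at both ends. Rescale the $\mathbb R^j$-coordinate as before. Rescale the last coordinate by the piecewise linear homeomorphism that multiplies $[-1,1]$ by $\epsilon(x)$ and is the identity outside $[-2,2]$.

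The result extends by the identity over $B\times\mathbb R^k$. Its conjugates by translations, indexed by $S^j\times[-\infty,\infty]$, give a homotopy between the stabilised families of the two ends. So $\mathbf d$ is well defined. It clearly preserves composition.

If $\phi(x,y)=(\alpha(y)x,y)$, deforming $\epsilon$ linearly to $1$ gives an isotopy from $\phi^\epsilon$ to $\phi$. The translated family is then $(x,z)\mapsto(\alpha(z+y)x,z)$. Using $\alpha(sz+y)$, with $0\le s\le1$, deforms it to $\alpha\times\mathrm{id}$.

(2) For $L\in GL(\mathbb R^j\oplus\mathbb R^j)$, put $\Psi_L=L^{-1}(\phi^\epsilon\times\mathrm{id})L$ on $U\times\mathbb R^j_z\times\mathbb R^j_y$. For $L(z,y)=(z+y,y)$ this is the family $\mathbf d\phi$, with parameter $y$. For $L(z,y)=(y,-z)$ it is $\phi^\epsilon$ on $U\times\mathbb R^j_y$ times the identity in $z$.

Join these two linear maps by the paths $(z+y,(1-s)y-sz)$ and $((1-s)z+y,-z)$. Throughout, $\Psi_L$ is supported in a slab of the form $\{|s'z+y|\le1\}$. Such a slab embeds in $U\times\mathbb R^j\times\mathbb T^j$, so we obtain an isotopy of twists.

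The first twist agrees near $z=0$ with the twist of $\mathbf d\phi$, if we compress the parameter space into a disc by a map that is the identity on $|y|\le2$. Locality and Proposition 3.1(4) give the result.

(3) Up to translations, $\mathbf d\phi$ is the derivative of $\phi^\epsilon$ along $\{0\}\times\mathbb R^j$. Move $0$ to $x_0$, and then deform $\epsilon$ to $1$ on $X$. ∎

For $k=2m$, let $\delta(\phi)$ be the function $h\mapsto\delta_h(\mathbf d\phi)$ on $\Gamma$. By our choice of orientations and Proposition 3.1(5), it lies in $\mathcal R_m(\Gamma)$.

**Theorem 5.2.** *Let $(U,B)$ be $k$-admissible. If $k$ is odd, $\mathcal A_j$ is torsion. If $k=2m$, then $\delta:\mathcal A_j\otimes\mathbb C\to\mathcal R_m(\Gamma)$ is an isomorphism.*

We first bound the rank and then prove surjectivity. The use of bounded surgery for homeomorphisms of representations follows Hambleton and Pedersen [HP3].

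### 5.2. The upper bound

The space $A$ is a double suspension. By (Q3),
$$K_q(\mathcal C)=\tilde H^\Gamma_{q-1}(A;\mathbb K_{\mathbb Z})=0\qquad\text{for }q\le1.$$
So controlled $h$-cobordisms are products, and $L_q^h(\mathcal C)=\tilde H^\Gamma_{q-1}(A;\mathbb L_{\mathbb Z})$.

Trivialising the $h$-cobordism underlying a structure on $X\times D^j\times I$ gives the usual exact sequence
$$\mathcal S_k\to\mathcal A_j\to\pi_j\mathcal E .$$
By Proposition 4.1, some power of each element of $\mathcal A_j$ comes from $\mathcal S_k$. For $j=0$, square the element first to make its degree one.

We now compute $\theta$ rationally. Write $\Sigma=X_0\cup\operatorname{Cyl}(\partial X_0\to A)$, with $X_0$ compact. Consider compact oriented free $\Gamma$-manifolds $M$ with a $\Gamma$-map $\partial M\to A$ and a map $M/\Gamma\to F/TOP$. Attaching an open collar and taking the controlled surgery obstruction gives an additive bordism invariant of such data. It commutes with induction, and it computes $\theta$ when $M=X_0\times S^k$.

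Rationally, free $\Gamma$-bordism is the module of coinvariants of ordinary bordism. Therefore
$$\theta=|\Gamma|^{-1}\,\mathrm{ind}\circ\theta_1\circ\mathrm{res},$$
where $\theta_1$ is the obstruction map for the trivial group.

Restriction identifies $\mathcal N_k\otimes\mathbb Q$ with the invariants in $H_{n+k}(\Sigma,A;\mathbb L)\otimes\mathbb Q$. The inclusion $A\subset\Sigma$ is null-homotopic. So by (Q4), $\theta_1$ is rationally onto, with kernel $L_k(\mathbb Z)\otimes\mathbb Q$. We conclude the following, rationally.

- The kernel of $\theta$ on $\mathcal N_k$ maps isomorphically to $\pi_k(F/TOP)\otimes\mathbb Q$ by restriction to a point of $X$.
- The image of $\theta$ is the summand $C=1$ in (Q6).

For $C\ne1$, the space $A^C=\Sigma^C$ is a sphere of dimension divisible by $4$, and $N_\Gamma C$ preserves its orientation. So the cokernel of $\theta$ on $\mathcal N_{k+1}$ is rationally zero when $k$ is odd. For $k=2m$ its complexification is $\bigoplus_{(C)\ne1}\bar{\mathcal R}_m(C)_{N_\Gamma C}$.

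Thus $\mathcal S_k$ and $\mathcal A_j$ are torsion for odd $k$. For $k=2m$,
$$\dim(\mathcal A_j\otimes\mathbb C)\le\dim(\mathcal S_k\otimes\mathbb C)=\dim\mathcal R_m(\Gamma).\tag{5.1}$$

Suppose $4\mid k$. Some structure then has a normal invariant whose restriction to $\{x_0\}\times D^k$ is nonzero in $\pi_kBTOP\otimes\mathbb Q$. This restriction is a difference of tangent microbundles. Up to sign, it is clutched by the derivative of the corresponding $\phi\in\mathcal A_j$. By Lemma 5.1(3),
$$\delta_1(\mathbf d\phi)\ne0\quad\text{for some }\phi\in\mathcal A_j.\tag{5.2}$$

### 5.3. Realising the other signatures

Let $k=2m$. Fix a cyclic subgroup $C\ne1$. Put $\Lambda=N_\Gamma C$, $W=(U^C)^\perp$ and $w=\dim W$.

**Lemma 5.3.** *For each $x\in L^s_{w+k}(\mathbb Z\Lambda)$ there is $\Phi_x\in\mathcal A_j$ with the following properties.*

1. *$\delta(\Phi_x)(h)=0$ unless $\langle h\rangle$ contains a conjugate of $C$.*
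2. *$\delta(\Phi_x)(h)=\pm\operatorname{Sign}(h,x)$ for all generators $h$ of $C$, with a sign independent of $h$.*

*Proof.* The set $S(W)\cap(U^C+B)$ has codimension at least $n-2a$ in $S(W)$, and $\Lambda$ acts freely on its complement. By obstruction theory and general position, $J$ embeds smoothly and $\Lambda$-equivariantly in this complement. Let $N$ be a closed invariant tubular neighbourhood of $J$ there. Then $\pi_1(N/\Lambda)=\Lambda$.

Apply Wall realisation to $x$ on $(N/\Lambda)\times D^j\times I$, relative to the boundary. By the $s$-cobordism theorem, the far end is the mapping cylinder of a homeomorphism of $(N/\Lambda)\times D^j$ fixing the boundary. Lift it to a $\Lambda$-homeomorphism $\varphi$ of $N\times D^j$ fixing the boundary.

*Placing $\varphi$ in $X$.* The formula $e_0(v,r,z)=v+rz$ defines a closed $\Lambda$-embedding
$$e_0:U^C\times(0,\infty)\times N\to X.$$
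Its $\Gamma$-translates may meet, so we perturb it.

Let $P=U^C\times(0,\infty)\times J$. The map $P/\Lambda\to X/\Gamma$ is a proper immersion, and $2\dim P<n$. Choose $v_0\in U^C$ with isotropy group $C$. For $\gamma\notin\Lambda$, the closure of the image of $\gamma e_0$ misses $v_0$. So there are no double points near $v_0$.

By Whitney's theorem, $e_0|_P$ has a fine $C^1$-approximation $e_1$ that induces a closed embedding $\Gamma\times_\Lambda P\to X$. We take it unchanged over a neighbourhood of $v_0$, with $e_1-e_0\to0$ at infinity in $P$.

Write $\bar z\in J$ for the projection of $z\in N$, and $\eta z$ for fibrewise scaling in $N$. Put
$$e(v,r,z)=e_0\big(v,r,\eta(v,r)z\big)+(e_1-e_0)(v,r,\bar z).$$
If the invariant function $\eta>0$ is small enough, this is a closed tubular neighbourhood of $\Gamma\times_\Lambda P$ in $X$.

Transport $\mathrm{id}\times\varphi$ by $e$, extend $\Gamma$-equivariantly, and use the identity elsewhere. Call the result $\Phi_x$. It is controlled, because the diameter of $e(\{(v,r)\}\times N)$ in $\Sigma$ tends to zero as $(v,r)$ leaves compact sets.

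*Proof of (1).* The closure of the tube meets $B$ only in $\Gamma U^C$. Suppose $h\neq1$ and $\langle h\rangle$ contains no conjugate of $C$. A point with isotropy group $\langle h\rangle$ then lies outside this closure. Locality and Lemma 5.1(2) give $\delta(\Phi_x)(h)=0$. For $h=1$, apply Lemma 5.1(3) at a point outside the tube.

*Proof of (2).* Near $v_0$, the map $\Phi_x^\epsilon$ agrees with the $\Lambda$-homeomorphism obtained from $e_0(v,r,\eta z)$ alone. In that model, deform $\eta$ to $1$ and $\epsilon$ to $\min(1,r)$. This is an isotopy of twists. It ends at $\mathrm{id}_{U^C}\times\psi$, where $\psi$ is a twist on $W$ that preserves the radius. On the unit sphere, $\psi$ is $\varphi$ extended by the identity. Hence $\delta(\Phi_x)(h)=\delta_h(\psi)$.

Let $\mathbb D$ be the mapping torus of $\psi$ on $D(W)\times\mathbb T^j$. Attach the lifted handles of the Wall realisation to $S(W)\times\mathbb T^k\times I$. This gives a cobordism $\Omega$ from $S(W)\times\mathbb T^k$ to $\partial\mathbb D$, with no $C$-fixed points. Form the closed $C$-manifold
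$$Q=\big(D(W)\times\mathbb T^k\big)\cup\Omega\cup\mathbb D.$$

Its fixed set consists of two tori. The first contributes $\delta_h(\mathrm{id})=0$, so Proposition 3.1 gives $\operatorname{Sign}(h,Q)=\pm\delta_h(\psi)$.

The middle dimension $(w+k)/2$ lies strictly between $k$ and $w-1$. So the two disc pieces and $S(W)\times\mathbb T^k$ have no middle homology, and the intersection form of $\Omega$ is the form representing $x$. Novikov additivity gives $\operatorname{Sign}(h,Q)=\operatorname{Sign}(h,x)$. ∎

*End of the proof of Theorem 5.2.* Generators of $C$ are conjugate in $\Gamma$ exactly when they are conjugate in $\Lambda$. By (Q2), the functions in Lemma 5.3(2) therefore span the restrictions of $\mathcal R_m(\Gamma)$ to the generators of $C$.

Order the conjugacy classes of cyclic subgroups by size. Lemma 5.3 and (5.2) give a block triangular system whose diagonal blocks are surjective. For odd $m$ there is no block for $C=1$. So $\delta$ is onto, and it is an isomorphism by (5.1). ∎

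## 6. Proof of Theorem A

### The invariant

Let $k=2m$ and $\alpha\in\pi_jTOP_G(V)$. Given a pair $(H,h)$ with $h$ of odd order, restrict $\alpha$ to a family $\alpha^H$ on $U=V^H$. Put $\lambda(\alpha)(H,1)=\delta_1(\alpha^H)$.

For $h\ne1$, let $C=\langle h\rangle$. The restriction $TOP_C(U)\to TOP(U^C)$ is split by taking the product with the identity. Let $\beta\in\pi_jTOP_C(U\text{ rel }U^C)$ be the component of $\alpha^H$ in the kernel. Set
$$\lambda(\alpha)(H,h)=\frac{\delta_h(\beta)}{s_h(U,\mathrm{id}_{U^C})}.$$

Up to sign, the denominator is a product of factors $(\zeta+1)/(\zeta-1)$. It is nonzero because $h$ has odd order. The quotient is independent of the orientations of $U$ and $U^C$. By Proposition 3.1(4) and (5), it is unchanged by stabilisation and has the required parity in $h$. Naturality is clear from the definition.

### Stabilising one stratum

Put $V^{>H}=\bigcup_{K\supsetneq H}V^K$ and $\Gamma=N_GH/H$. Let $T_H$ be the colimit over $V$ of the groups $T(V^H,V^{>H})$.

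**Lemma 6.1.** *The group $\pi_jT_H$ is torsion for even $j\ge0$. For $j=2m-1$, the invariants $\lambda(-)(H,h)$ identify $\pi_jT_H\otimes\mathbb C$ with the class functions of parity $(-1)^m$ on the odd-order elements of $\Gamma$.*

*Proof.* For $H=G$ this is (Q1). Suppose $H\ne G$.

Let $V$ be the sum of $N$ copies of the reduced regular representation and $\mathbb R^\ell$, where $N$ and $\ell$ are positive multiples of $4$. Then $\dim V^H=N([G:H]-1)+\ell$. Hence
$$\dim V^H-2\dim V^K\ge N-\ell\qquad(K\supsetneq H).$$
So $(V^H,V^{>H})$ is $k$-admissible when $N-\ell$ is large, and such $V$ are cofinal.

By Lemma 5.1(1), stabilisation factors through $\mathcal A_j$. Theorem 5.2 gives the torsion statement. It also gives surjectivity, using the classes $\mathbf d\phi$.

For injectivity, take a class in $\pi_jT_H\otimes\mathbb C$ whose odd-order invariants vanish. Represent it on some $V$ as above. Enlarge $V$ to another admissible representation, adding at least four regular representations.

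Every element $h\in\Gamma$ of even order has the eigenvalue $-1$ on the summand added to $V^H$. By Proposition 3.1(4), $\delta_h$ of the stabilised class is zero. Now all the $\delta_h$ vanish, so the class maps to zero in $\mathcal A_j\otimes\mathbb C$ by Theorem 5.2. By Lemma 5.1(1) it is stably zero. ∎

### Assembling the strata

List representatives $G=H_1,\dots,H_r=1$ of the conjugacy classes of subgroups, in nonincreasing order of size. Put $B_i=\bigcup_{l\le i}GV^{H_l}$. Let $F_i(V)\subset TOP_G(V)$ be the subgroup fixing $B_i$ pointwise. Thus $F_0=TOP_G(V)$ and $F_r=1$.

For $H=H_i$ we have $V^H\cap B_{i-1}=V^{>H}$. So restriction is a homomorphism
$$F_{i-1}(V)\to T(V^H,V^{>H})\tag{6.1}$$
with kernel $F_i(V)$.

We show that (6.1) is a Serre fibration. For $i=1$ it is split. For $i>1$, it suffices to lift compact families of isotopies $f_t$ with $f_0=\mathrm{id}$.

The stratum $G(V^H-V^{>H})$ is a closed submanifold of $V-B_{i-1}$. It has a closed tubular neighbourhood with coordinates
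$$g\big(x+\eta(x)z\big),\qquad x\in V^H-V^{>H},\quad z\in D\big((V^H)^\perp\big),$$
where $\eta$ is invariant and $0<\eta(x)\le\min(1,\operatorname{dist}(x,V^{>H}))$. Lift $f_t$ by $(x,z)\mapsto(f_{(1-|z|)t}(x),z)$ in these coordinates, and by the identity outside the tube. The lift and its inverse are continuous at $B_{i-1}$, because $\eta\to0$ there and $f_t$ fixes $V^{>H}$.

The long exact sequences of (6.1) are compatible with stabilisation. Pass to the colimit. By Lemma 6.1 and downward induction on $i$, the groups $\pi_jF_i$ are torsion for all even $j\ge0$. For odd $j$ we therefore get exact sequences
$$0\to\pi_jF_i\otimes\mathbb C\to\pi_jF_{i-1}\otimes\mathbb C\to\pi_jT_{H_i}\otimes\mathbb C\to0 .$$

On $\pi_jF_i$, the invariants $\lambda(-)(H_l,h)$ vanish for $l\le i$. So $\lambda$ is a filtered map. By Lemma 6.1 it is an isomorphism on each graded piece. This proves Theorem A. ∎

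## 7. Proofs of Theorem B and Corollary C

### The invariant of a vector bundle

For a real $G$-vector bundle $E$ over $S^{2m}$, let $E_{g,\zeta}$ be the $\zeta$-eigenbundle of $g$ on $E\otimes\mathbb C$. Put
$$f_E(g)=\sum_\zeta\zeta\,\langle\operatorname{ch}_mE_{g,\zeta},[S^{2m}]\rangle .$$
By isotypic decomposition and Bott periodicity, $E\mapsto f_E$ identifies $\pi_{2m}BO_G\otimes\mathbb C$ with $\mathcal R_m(G)$. Passing from $E$ to $E^H$ replaces $f$ by its average $f^H$ over cosets of $H$. In particular, $\lambda(f)(H,1)=f^H(1)$.

For $\zeta\ne\pm1$, put
$$c_m(\zeta)=\frac{d^m}{dx^m}\Big|_{x=0}\log\frac{\zeta e^x+1}{\zeta e^x-1}=2\lim_{t\uparrow1}\sum_{r>0\text{ odd}}r^{m-1}(t\zeta)^r.$$
The second equality holds because the first derivative is $2z/(1-z^2)$, with $z=\zeta e^x$. Also $c_m(\bar\zeta)=(-1)^mc_m(\zeta)$.

The mapping torus of a linear family is the pullback of the associated bundle along a map $\mathbb T^{2m}\to S^{2m}$. Orient the torus so that this map has degree one. Products of positive-degree classes vanish on the sphere. So by Proposition 3.1(6), a complex summand on which $h$ acts by $\zeta$ contributes $2^mc_m(\zeta)\operatorname{ch}_m$ to $\lambda$.

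Let $h\ne1$ have odd order, and write $f^H(h^r)=\sum_\zeta a_\zeta\zeta^r$. Then
$$\lambda(f)(H,h)=2^{m-1}\sum_{\zeta\ne1}c_m(\zeta)a_\zeta .$$
If $a_1=0$, this becomes
$$\lambda(f)(H,h)=2^m\lim_{t\uparrow1}\sum_{r>0\text{ odd}}r^{m-1}f^H(h^r)\,t^r.\tag{7.1}$$

Now let $K=\langle g\rangle$ have order $n$. The functions $f_\chi(g^r)=\chi(r)$, for the $m$-characters $\chi$ modulo $n$, form a basis of $\bar{\mathcal R}_m(K)$. The next calculation extends Ewing's [Ew].

**Lemma 7.1.** *$\lambda(f_\chi)=0$ if and only if $\chi$ is invisible.*

*Proof.* The function $f_\chi$ restricts to zero on proper subgroups. So only pairs $(H,h)$ with $K/H=\langle h\rangle$ matter. The index $d=[K:H]$ is then odd.

Let $\mathfrak f$ be the conductor of $\chi$. At a generator of $K/H$, the average $f_\chi^H$ is proportional to the sum of $\chi$ over a coset of the kernel of $(\mathbb Z/n)^\times\to(\mathbb Z/d)^\times$. At other elements it is zero. So $f_\chi^H=0$ unless $\mathfrak f\mid d$. If $\mathfrak f\mid d$, then $r\mapsto f_\chi^H(h^r)$ is a nonzero multiple of the character modulo $d$ induced by $\chi^*$.

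If $\mathfrak f$ is even, it follows that $\lambda(f_\chi)=0$. If $\mathfrak f=1$, then $m$ is even and $\lambda(f_\chi)(K,1)\ne0$.

Suppose $\mathfrak f>1$ is odd and divides $d$. Then $a_1=0$, and the Abel sum in (7.1) is a Dirichlet $L$-value. Precisely, $\lambda(f_\chi)(H,h)$ is a nonzero multiple of
$$L(1-m,\chi^*)\prod_{p\mid2d}\big(1-\chi^*(p)p^{m-1}\big).$$
The first factor is nonzero, by the functional equation, because $\chi(-1)=(-1)^m$ and $L(m,\overline{\chi^*})\ne0$. The factor at $p=2$ occurs for every $d$. It vanishes exactly when $m=1$ and $\chi^*(2)=1$. For $d=\mathfrak f$, all the other Euler factors equal $1$. ∎

### Proof of Theorem B

The groups $\pi_jO_H$ and $\pi_jTOP_H$, for $H\le G$, form Mackey functors. The transfer from $K$ to $H$ sends a $K$-homeomorphism of $V$ to the induced $H$-homeomorphism of $\operatorname{Map}_K(H,V)$. Products of homeomorphisms represent sums in the stable homotopy groups, so the double coset decomposition gives the Mackey formula. The inclusions $O_H\subset TOP_H$ respect this structure.

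Both $\pi_*BO_H$ and $\pi_*BTOP_H$ are rationally zero in odd degrees. So there are exact sequences
$$0\to\pi_{2m}(TOP_H/O_H)\otimes\mathbb C\to\mathcal R_m(H)\xrightarrow{\lambda}\mathcal F_m(H)\to\pi_{2m-1}(TOP_H/O_H)\otimes\mathbb C\to0,$$
and $\pi_0(TOP_H/O_H)$ is torsion. The outer terms are Mackey functors, being a kernel and a cokernel.

Apply the exact functor $\Phi^K$. The space $\Phi^K\mathcal R_m$ is $\bar{\mathcal R}_m(K)$ for cyclic $K$, and is zero otherwise.

The space $\Phi^K\mathcal F_m$ consists of the functions supported on pairs with $H$ normal in $K$ and $K/H=\langle h\rangle$. Such a pair corresponds to the odd-order character $\alpha:K\to S^1$ with kernel $H$ and $\alpha(h)=e^{2\pi \sqrt{-1}/[K:H]}$. Thus $\Phi^K\mathcal F_m=\bar{\mathcal F}_m(K)$.

The map $\lambda$ is $\operatorname{Aut}K$-equivariant, and the $f_\chi$ span distinct one-dimensional representations. By Lemma 7.1, the kernel of $\Phi^K\lambda$ is $\Pi_{2m}(K)$ and its cokernel is $\Pi_{2m-1}(K)$.

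Whitney sum, parametrised by equivariant linear isometries as in [BV], makes $G/H\mapsto TOP_H/O_H$ a diagram of infinite loop spaces on the orbit category. So $[Z,TOP/O]^G$ is the degree zero group of an integer-graded equivariant cohomology theory.

On finite complexes, its rationalisation is represented by a chain complex of rational coefficient systems. The homology of this chain complex consists of the systems just computed. These are injective by (Q5), so the complex is quasi-isomorphic to its homology. The description of the systems in (Q5) now gives
$$[Z,TOP/O]^G\otimes\mathbb C\cong\bigoplus_{(K),\,i}\operatorname{Hom}_{N_GK}\big(\tilde H_i(Z^K;\mathbb C),\Pi_i(K)\big).$$
For $Z=S^V$, the reduced homology of $Z^K$ is $\det V^K$ in degree $\dim V^K$. ∎

### Proof of Corollary C

(1) For $|K|\le2$, all the $\Pi_i(K)$ vanish. If $G$ is not cyclic, the trivial character of $K=G$ contributes to $\pi_3$. If $G$ is cyclic and an odd prime $p$ divides $|G|$, then $K=C_p$ contributes to $\pi_3$. If $G$ is cyclic and $4$ divides $|G|$, then $K=C_4$ contributes to $\pi_2$.

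(2) The kernel in degree $2m$ is $\bigoplus_{(K)}\Pi_{2m}(K)^{N_GK}$. It vanishes for all $m\ge2$ exactly when, for each cyclic $K$, no character of even conductor is trivial on the image of $N_GK$ in $\operatorname{Aut}K$.

Equivalently, that image contains all units congruent to $1$ modulo the odd part of $|K|$. This says that $g$ is conjugate to $g^u$ for every $g\in G$ and every $u\equiv1\pmod q$ prime to $|G|$. By Galois theory, that is the stated condition on characters. ∎
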